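\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity of discrete conformal structures]{A short proof of the rigidity of discrete conformal structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{X}, Xu proved Glickenstein's conjecture that, under two structure conditions on the weights, a Euclidean or hyperbolic discrete conformal factor on a closed triangulated surface is determined by its curvature, up to scaling in the Euclidean case. In this paper, we give a short proof of the full theorem that uses only trigonometry, calculus and linear algebra. The main observation is that the Jacobian matrix of the angles of a hyperbolic triangle is congruent, through the Gram matrix of the vertices, to an explicit rank one perturbation of a diagonal matrix. This shows its definiteness directly. The Euclidean Jacobian is a limit of hyperbolic ones, and rigidity follows from monotonicity along a segment. The proof needs no description of the admissible spaces, no deformation of the weights and no energy function.
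\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure produces the edge lengths of a triangulated surface from a function on the vertices. Thurston's circle packings, the inversive distance circle packings of Bowers-Stephenson \cite{BS} and the vertex scalings of Luo \cite{L1} are the standard examples. Glickenstein \cite{G} and Glickenstein-Thomas \cite{GT} placed them in one family, which also contains structures of mixed type. Xu \cite{X} proved a global rigidity theorem covering all these examples. The purpose of this paper is to simplify its proof.

\subsection{Discrete conformal structures and the rigidity theorem}

Let $(M,\mathcal T)$ be a connected closed surface obtained by gluing finitely many triangles along pairs of edges. The triangulation need not be simplicial. Write $V,E,F$ for its vertices, edges and faces, and $\one=(1,\dots,1)$. Throughout, $\eps:V\to\{0,1\}$ and $\eta:E\to\R$ are weights satisfying the \emph{structure conditions}
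\begin{align}
\eps_i\eps_j+\eta_{ij}&>0 &&\text{on every edge } \{ij\},\label{S1}\\
\gamma_i:=\eps_i\eta_{jk}+\eta_{ij}\eta_{ik}&\ge0 &&\text{at every corner $i$ of every face } \{ijk\}.\label{S2}
\end{align}

\begin{definition}[\cite{G,GT}]
A \emph{discrete conformal factor} is a function $f:V\to\R$. Put
\[
S_i=e^{f_i},\qquad C_i=\sqrt{1+\eps_iS_i^2}.
\]
The edge lengths of $f$ are given by
\begin{align}
l_{ij}^2&=\eps_iS_i^2+\eps_jS_j^2+2\eta_{ij}S_iS_j &&\text{in Euclidean background geometry},\label{lE}\\
\cosh l_{ij}&=C_iC_j+\eta_{ij}S_iS_j &&\text{in hyperbolic background geometry}.\label{lH}
\end{align}
The factor is \emph{nondegenerate} if the strict triangle inequalities hold on every face. Its \emph{combinatorial curvature} $K_i(f)$ is then $2\pi$ minus the sum of the inner angles at $i$.
\end{definition}

By \eqref{S1}, every $f$ has well-defined positive lengths, because $\eps_iS_i^2+\eps_jS_j^2\ge2\eps_i\eps_jS_iS_j$ and $C_iC_j\ge1+\eps_i\eps_jS_iS_j$. Following \cite{BPS,L2}, we give a face with $l_{jk}\ge l_{ij}+l_{ik}$ the angle $\pi$ at $i$ and the angle $0$ at $j$ and $k$. This extends the angles $\theta$ and the curvature $K$ to functions $\widetilde\theta$ and $\widetilde K$ of an arbitrary factor. They are continuous, since $\cos\widetilde\theta_i$ is the expression in the cosine law, truncated to $[-1,1]$.

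\begin{theorem}[Xu \cite{X}]\label{main}
Assume \eqref{S1} and \eqref{S2}. Let $f$ be a nondegenerate discrete conformal factor on $(M,\mathcal T,\eps,\eta)$, and let $f'$ be any discrete conformal factor with $\widetilde K(f')=K(f)$.
\begin{description}
\item[(a)] In Euclidean background geometry, $f'=f+c\one$ for some $c\in\R$.
\item[(b)] In hyperbolic background geometry, $f'=f$.
\end{description}
\end{theorem}

\begin{remark}
For nondegenerate $f'$ this is the main theorem of \cite{X}. We have stated the stronger form proved in Sections 2 and 3 of that paper. The case $\eps\equiv1$ is due to Guo \cite{Guo}, Luo \cite{L2} and Xu \cite{X1}. The case $\eps\equiv0$ is due to Luo \cite{L1} and Bobenko-Pinkall-Springborn \cite{BPS}.
\end{remark}

\subsection{Relationships with earlier proofs}

The works just cited rely on variational principles of the kind introduced by Colin de Verdi\`ere \cite{CdV}. They obtain the definiteness of the Jacobian matrix of the angles from long calculations \cite{Guo,X1}, or relate it to the concavity of hyperbolic volume \cite{BPS}. The simplest earlier proofs known to us are those of Xu \cite{X2} for $\eps\equiv1$, Xu-Zheng \cite{XZ} for $\eps\equiv0$, and Xu \cite{X} in general. They follow a common plan, carried out once in each geometry.
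\begin{enumerate}
\item Solve the triangle inequalities, to show that the admissible space of nondegenerate factors on a triangle is simply connected with analytic boundary.
\item Show that the Jacobian matrix is symmetric and has constant rank.
\item Show that the union of the admissible spaces over all weights is connected, and find the signature at one point of it.
\item Integrate the angles to a locally concave energy, and apply Luo's extension theorem \cite{L2}.
\end{enumerate}
We keep the determinant calculation behind step (2), which is reproved in Lemma \ref{P}, and the extension of the angles by constants. Steps (1), (3) and (4) are not needed, and the Jacobian matrix is computed in one geometry only. No result of the papers above is assumed.

\subsection{Basic ideas of the proof of Theorem \ref{main}}

Let $\Lambda^H$ be the Jacobian matrix of the angles of a hyperbolic triangle, and let $G=(\cosh l_{ij})$, with $1$ on the diagonal. The off-diagonal entries of $\Lambda^H$ are complicated and may have either sign. But up to a common positive factor, those of $-G\Lambda^HG$ are just $C_1,C_2,C_3$. The associated quadratic form is therefore one square plus a diagonal form. The structure conditions make two of the three diagonal coefficients positive, and they make the determinant positive. So $\Lambda^H$ is negative definite. Shrinking the triangle to a point gives the Euclidean counterpart.

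To compare two factors, we join them by a segment in suitable coordinates and pair the angles of each face with the direction of the segment. This function of one variable decreases while the face is nondegenerate and is constant while it is degenerate. The shape of the admissible space is thus irrelevant.

\subsection{The organization of the paper}

Section \ref{sec:H} proves Theorem \ref{main} (b). Section \ref{sec:E} passes to the Euclidean limit and proves Theorem \ref{main} (a).

\section{Hyperbolic discrete conformal structures}\label{sec:H}

\subsection{Negative definiteness of the Jacobian matrix}

Fix a face and label its corners $1,2,3$. We treat $f_1,f_2,f_3$ as independent variables, even if some corners are identified in $M$. In formulas for this face, $\{i,j,k\}=\{1,2,3\}$. As in \cite{GT,Z,X}, we use the coordinates
\begin{equation}\label{u}
u_i=\begin{cases} f_i,&\eps_i=0,\\ -\operatorname{arsinh}(e^{-f_i}),&\eps_i=1,\end{cases}
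\qquad\text{for which}\quad \frac{df_i}{du_i}=C_i.
\end{equation}
The map $f_i\mapsto u_i$ is a real analytic diffeomorphism from $\R$ onto $\R$ or $(-\infty,0)$.

\begin{theorem}[\cite{X}]\label{JH}
At every nondegenerate hyperbolic factor, the matrix $\Lambda^H=\partial(\theta_1,\theta_2,\theta_3)/\partial(u_1,u_2,u_3)$ is symmetric and negative definite.
\end{theorem}

Our proof consists of one identity and two lemmas on signs. Write $c_{ij}=\cosh l_{ij}$ and $s_{ij}=\sinh l_{ij}$. Since $dS_i/du_i=S_iC_i$ and $dC_i/du_i=\eps_iS_i^2=C_i^2-1$, formula \eqref{lH} gives
\begin{equation}\label{D}
D_{ij}:=\frac{\partial c_{ij}}{\partial u_i}=\eps_iS_i^2C_j+\eta_{ij}S_iS_jC_i=c_{ij}C_i-C_j.
\end{equation}
Note that $D_{ij}\neq D_{ji}$ in general. Put
\[
G=\begin{pmatrix}1&c_{12}&c_{13}\\ c_{12}&1&c_{23}\\ c_{13}&c_{23}&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&D_{23}/s_{23}^2&D_{32}/s_{23}^2\\ D_{13}/s_{13}^2&0&D_{31}/s_{13}^2\\ D_{12}/s_{12}^2&D_{21}/s_{12}^2&0\end{pmatrix},
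\]
and
\[
N_k=D_{ij}D_{ki}+D_{ji}D_{kj}-D_{ij}D_{ji},\qquad
\Delta=D_{12}D_{23}D_{31}+D_{21}D_{32}D_{13}.
\]
By the sine law, $A=s_{ij}s_{ik}\sin\theta_i>0$ does not depend on $i$. Expanding the determinants and using the cosine law, we have
\begin{equation}\label{dets}
\det G=s_{12}^2s_{13}^2-(c_{12}c_{13}-c_{23})^2=A^2,\qquad
\det B=\frac{\Delta}{s_{12}^2s_{13}^2s_{23}^2}.
\end{equation}

\begin{lemma}\label{identity}
The matrix $H=BG$ is symmetric, $G\Lambda^HG=-AH$, and for $x\in\R^3$,
\begin{equation}\label{form}
x^THx=C_1C_2C_3\Big(\frac{x_1}{C_1}+\frac{x_2}{C_2}+\frac{x_3}{C_3}\Big)^2+\sum_{k=1}^3\frac{N_k}{C_ks_{ij}^2}\,x_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the dual cosine law $c_{ij}=(\cos\theta_k+\cos\theta_i\cos\theta_j)/(\sin\theta_i\sin\theta_j)$:
\[
\frac{\partial c_{ij}}{\partial\theta_k}=-\frac{\sin\theta_k}{\sin\theta_i\sin\theta_j}=-\frac{s_{ij}^2}{A},\qquad
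\frac{\partial c_{ij}}{\partial\theta_i}=-\frac{\cos\theta_j+\cos\theta_i\cos\theta_k}{\sin^2\theta_i\sin\theta_j}=-\frac{s_{ij}^2}{A}\,c_{ik}.
\]
Thus $d\theta_k+c_{ik}\,d\theta_i+c_{jk}\,d\theta_j=-A\,dc_{ij}/s_{ij}^2$. This says $G\Lambda^H=-AB$, and so $G\Lambda^HG=-AH$.

By \eqref{D}, the off-diagonal entries of $H$ are
\[
H_{ki}=\frac{D_{ij}+c_{ij}D_{ji}}{s_{ij}^2}=\frac{(c_{ij}C_i-C_j)+c_{ij}(c_{ij}C_j-C_i)}{c_{ij}^2-1}=C_j.
\]
In particular $H$ is symmetric. For the diagonal entries, expanding $(D_{ij}+C_j)(D_{ji}+C_i)=c_{ij}^2C_iC_j$ gives $C_iD_{ij}+C_jD_{ji}=s_{ij}^2C_iC_j-D_{ij}D_{ji}$. Hence
\begin{align*}
C_ks_{ij}^2H_{kk}&=D_{ij}c_{ik}C_k+D_{ji}c_{jk}C_k\\
&=D_{ij}(D_{ki}+C_i)+D_{ji}(D_{kj}+C_j)=s_{ij}^2C_iC_j+N_k.
\end{align*}
These are the coefficients of \eqref{form}.
\end{proof}

We now use the structure conditions. For $t\in\R_{>0}^3$, let
\[
a_{ij}(t)=\eps_it_i+\eta_{ij}t_j,\qquad P(t)=a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}.
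\]

\begin{lemma}[\cite{X2,X}]\label{P}
$P(t)>0$ for all $t\in\R^3_{>0}$.
\end{lemma}

\begin{proof}
Multiplying out and using $\eps_i^2=\eps_i$, we find
\begin{align*}
P(t)&=2(\eps_1\eps_2\eps_3+\eta_{12}\eta_{13}\eta_{23})\,t_1t_2t_3+\sum_{k}\gamma_kt_k(\eps_it_i^2+\eps_jt_j^2)\\
&=2t_1t_2t_3\prod_{i<j}(\eps_i\eps_j+\eta_{ij})+\sum_{k}\gamma_kt_k(\eps_it_i-\eps_jt_j)^2.
\end{align*}
This is positive by \eqref{S1} and \eqref{S2}.
\end{proof}

\begin{lemma}\label{signs}
We have $\Delta>0$, and at least two of $N_1,N_2,N_3$ are positive.
\end{lemma}

\begin{proof}
Take $t_i=S_i/C_i$. By \eqref{D},
\begin{equation}\label{Dt}
D_{ij}=C_i^2C_j\,t_i\,a_{ij}(t).
\end{equation}
So $\Delta=(C_1C_2C_3)^3t_1t_2t_3P(t)>0$.

By \eqref{S1} and \eqref{Dt}, an edge with $\eta_{ij}\ge0$ has $D_{ij},D_{ji}>0$, and an edge with $\eta_{ij}<0$ has $\eps_i=\eps_j=1$. At most one edge has negative weight, since $\eta_{ij},\eta_{ik}<0$ would give $\gamma_j+\gamma_k=(\eta_{ij}+\eta_{ik})(1+\eta_{jk})<0$. Label the corners so that $\eta_{13},\eta_{23}\ge0$. After exchanging $1$ and $2$ if necessary, we have
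\[
D_{23}\ge D_{13}>0,\qquad D_{31}>0.
\]

We claim that $D_{21}>0$. Otherwise $\eps_1=\eps_2=1$ and $t_2\le-\eta_{12}t_1<t_1$. Then $C_2<C_1$, because $C_i^2=1/(1-t_i^2)$ when $\eps_i=1$. Also $\eta_{23}t_2\le-\eta_{12}\eta_{23}t_1\le\eta_{13}t_1$, because $\gamma_2\ge0$. This gives the contradiction
\[
D_{23}=C_2^2C_3(t_2^2+\eta_{23}t_2t_3)<C_1^2C_3(t_1^2+\eta_{13}t_1t_3)=D_{13}.
\]

Finally, the definition of $N_k$ gives
\[
N_2=D_{13}D_{21}+D_{31}(D_{23}-D_{13}),\qquad D_{21}N_1+D_{23}N_3=\Delta.
\]
The first identity shows that $N_2>0$. The second shows that $N_1>0$ or $N_3>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JH}]
By \eqref{form} and Lemma \ref{signs}, the symmetric matrix $H$ is positive definite on a coordinate plane, so at least two of its eigenvalues are positive. By \eqref{dets} and Lemma \ref{signs}, $\det H>0$, so all three are positive. Therefore $\Lambda^H=-A\,G^{-1}HG^{-1}$ is symmetric and negative definite.
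\end{proof}

\begin{remark}
The derivative of the cosine law used in Lemma \ref{identity} is standard; see \cite{CL,L3}. The symmetry of $\Lambda^H$ goes back to \cite{GT,Z}. For vertex scalings, $N_k$ has the sign of $\sinh^2\frac{l_{ik}}2+\sinh^2\frac{l_{jk}}2-\sinh^2\frac{l_{ij}}2$. So Lemma \ref{signs} is an analogue of the fact that a triangle has at least two acute angles.
\end{remark}

\subsection{Rigidity in the hyperbolic background geometry}

The next lemma holds in both geometries. In the Euclidean case we take $u=f$. In either case, $u=(u_1,u_2,u_3)$ ranges over a product $U$ of open intervals, on which the three lengths are positive and real analytic. Let $\Lambda=\partial\theta/\partial u$.

\begin{lemma}\label{segment}
Let $u,u+v\in U$, with $u$ nondegenerate. If $v^T\Lambda v<0$ at every nondegenerate point of $U$, then
\[
v\cdot\big(\widetilde\theta(u+v)-\theta(u)\big)<0.
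\]
\end{lemma}

\begin{proof}
The function $g(\tau)=v\cdot\widetilde\theta(u+\tau v)$ is continuous on $[0,1]$. The three quantities $l_{ij}+l_{ik}-l_{jk}$ are real analytic in $\tau$ near $[0,1]$ and positive at $\tau=0$. So they have finitely many zeros in $[0,1]$, which cut $(0,1)$ into finitely many open intervals. On each interval, either all three are positive and $g'=v^T\Lambda v<0$, or one is negative throughout and $g$ is constant. The first interval is of the former kind. Hence $g(1)<g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $u$ and $u+v$ be the coordinates \eqref{u} of $f$ and $f'$. For a face $\sigma$, let $u_\sigma,v_\sigma\in\R^3$ list the values of $u,v$ at its corners, and let $\theta_\sigma$ list its angles. Grouping the corners by faces instead of by vertices gives
\begin{equation}\label{sum}
0=\sum_{i\in V}v_i\big(K_i(f)-\widetilde K_i(f')\big)
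=\sum_{\sigma\in F}v_\sigma\cdot\big(\widetilde\theta_\sigma(u_\sigma+v_\sigma)-\theta_\sigma(u_\sigma)\big).
\end{equation}
A face with $v_\sigma=0$ contributes zero. Every other face contributes a negative number, by Theorem \ref{JH} and Lemma \ref{segment}. Thus $v=0$ and $f'=f$.
\end{proof}

\begin{remark}
In the variational proofs, the inequality of Lemma \ref{segment} is the monotonicity of the gradient of the extended energy. For Euclidean vertex scalings, Hua-Zhou \cite{HZ} use the same pairing face by face, and take its sign from the convex function of \cite{BPS}.
\end{remark}

\section{Euclidean discrete conformal structures}\label{sec:E}

\subsection{Negative semi-definiteness of the Jacobian matrix}

We again fix a face. In this section $l_{ij}$ is the Euclidean length \eqref{lE}.

\begin{theorem}[\cite{X}]\label{JE}
At every nondegenerate Euclidean factor, the matrix $\Lambda^E=\partial(\theta_1,\theta_2,\theta_3)/\partial(f_1,f_2,f_3)$ is symmetric and negative semi-definite with kernel $\R\one$. In particular, $v^T\Lambda^Ev<0$ for $v\notin\R\one$.
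\end{theorem}

\begin{proof}
For $\lambda>0$, consider the hyperbolic factor $f^\lambda=f+\frac12(\log\lambda)\one$. By \eqref{lH}, the hyperbolic cosines of its lengths are $1+\lambda q_{ij}$, where
\[
q_{ij}=\frac{\eps_iS_i^2+\eps_jS_j^2+\lambda\eps_i\eps_jS_i^2S_j^2}{1+\sqrt{(1+\lambda\eps_iS_i^2)(1+\lambda\eps_jS_j^2)}}+\eta_{ij}S_iS_j,\qquad S_i=e^{f_i}.
\]
The hyperbolic cosine law for its angles $\theta_i^\lambda$ reads
\[
\cos\theta_i^\lambda=\frac{q_{ij}+q_{ik}-q_{jk}+\lambda q_{ij}q_{ik}}{\sqrt{q_{ij}q_{ik}(2+\lambda q_{ij})(2+\lambda q_{ik})}}.
\]
The right side is smooth in $(\lambda,f)$ across $\lambda=0$. At $\lambda=0$ we have $q_{ij}=l_{ij}^2/2$, so its value there is the Euclidean $\cos\theta_i\in(-1,1)$. Consequently $f^\lambda$ is nondegenerate for small $\lambda$, and by \eqref{u},
\[
\Lambda^H(f^\lambda)=\frac{\partial\theta^\lambda}{\partial f}\,\operatorname{diag}\Big(\sqrt{1+\lambda\eps_iS_i^2}\Big)\longrightarrow\Lambda^E(f)\qquad\text{as }\lambda\to0^+.
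\]
By Theorem \ref{JH}, $\Lambda^E$ is symmetric and negative semi-definite.

Write $\partial_v$ for the derivative in the direction $v$. Adding $c\one$ to $f$ multiplies all lengths by $e^c$, so $\Lambda^E\one=0$ and $\partial_{\one}\log l_{ij}=1$. Conversely, suppose $\Lambda^Ev=0$. By the sine law, the three numbers $\partial_v\log l_{ij}$ have a common value $\rho$. Then $w=v-\rho\one$ satisfies
\[
0=\tfrac12\,\partial_w\,l_{ij}^2=a_{ij}(S)\,S_iw_i+a_{ji}(S)\,S_jw_j\qquad\text{for } ij=23,\,13,\,12.
\]
This linear system in the unknowns $S_iw_i$ has determinant $P(S)$, which is positive by Lemma \ref{P}. Hence $v=\rho\one$.
\end{proof}

\begin{remark}
The passage from small hyperbolic triangles to Euclidean ones is classical. For its role in discrete conformal geometry, see Bobenko-Lutz \cite{BL}. For a geometric interpretation of the rank of $\Lambda^E$ in terms of pedal triangles, see Doehrman-Glickenstein \cite{DG}.
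\end{remark}

\subsection{Rigidity in the Euclidean background geometry}

It remains to sum over the faces.

\begin{proof}[Proof of Theorem \ref{main} (a)]
Identity \eqref{sum} holds with $u=f$ and $v=f'-f$. A face with $v_\sigma\in\R\one$ is only rescaled, so it contributes zero. Every other face contributes a negative number, by Theorem \ref{JE} and Lemma \ref{segment}. Thus $v$ is constant on each face. Since $M$ is connected, $v=c\one$ for some $c\in\R$.
\end{proof}

\end{document}
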